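\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Sharp radial Strichartz estimates for systems]
{Sharp radial Strichartz estimates for systems\\ and the Guo--Wang endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Schr\"odinger and fractional Schr\"odinger equations in dimension
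$d\ge2$, we find all exponents $(p,q,\beta)$ for which the frequency-localized
Strichartz estimate holds for radial orthonormal systems and Bessel families.
On the radial boundary line the optimal system exponent is
$\min\{2q/(q+1),p\}$, and it is attained unless $q=d/(d-1)$. This closes the
gap in a recent theorem of Ji, Xu and Zhang. The range includes the endpoint
$L^2_tL_x^{(4d-2)/(2d-3)}$ estimate for a single function, conjectured by Guo
and Wang. We also obtain sharp estimates without frequency localization. The
proofs use an off-diagonal Schatten bound between distant annuli and, at the
endpoint, a refined $L^4$ estimate combined with a Carleson embedding.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$ and $m>0$, $m\ne1$, and consider the propagator
$U(t)=e^{-it|D|^m}$ on $\R^d$. The Schr\"odinger group $e^{it\Delta}$ is the
case $m=2$. The estimates of Strichartz \cite{Str} and Keel--Tao \cite{KT}
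bound one solution in $L_t^{2p}L_x^{2q}$. Their versions for systems read
\[
 \Big\|\sum_j\lambda_j|U(t)f_j|^2\Big\|_{L^p_tL^q_x}
 \lesssim\norm{\lambda}_{\ell^\beta},
\]
with $(f_j)$ orthonormal in a suitable Sobolev space. The value $\beta=1$
needs no orthogonality, and the problem is to decide how large the
\emph{system exponent} $\beta$ can be.

Such estimates go back to Frank--Lewin--Lieb--Seiringer \cite{FLLS} and
Frank--Sabin \cite{FS}, and data with regularity were treated by
Bez--Hong--Lee--Nakamura--Sawano \cite{BHLNS}. The critical exponents were
settled recently by Hadama--Toyoshima \cite{HT}, Gong \cite{Gong1,Gong2},
Feng--Lee--Lee \cite{FLL} and Gong--Hadama--Toyoshima \cite{GHT}, and the last
paper completes the classification for $e^{it\Delta}$ and general data. For
such data one must have $2/p+d/q\le d$. Radial data allow a larger region.
Estimates for systems in that region were first proved by Ji--Xu--Zhang
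\cite{JXZ}, who also introduced the formulation for Bessel families. Their
exponent is sharp on one part of the radial boundary line, and they left the
other part open.

In this paper we solve the radial problem in the whole region, including the
endpoint that was open even for a single function.

\subsection{Basic definitions}

We write $\Sch^\gamma$ for the Schatten classes, where $\Sch^\infty$ carries
the operator norm, and $\jp{x}=(1+|x|^2)^{1/2}$. Following \cite{JXZ}, a family
$f=(f_j)$ of unit vectors is a \emph{Bessel family} if
$\|\sum c_jf_j\|^2\le C\sum|c_j|^2$ for all finite sequences $c$. The least
$C$ is denoted by $C_B(f)$, and it equals $1$ for orthonormal systems. Let
$P_N=\chi(|D|/N)$, where $\chi\in C_c^\infty((1/2,2))$, $0\le\chi\le1$, and
$\chi=1$ on $[3/4,4/3]$.

For $1\le p,q\le\infty$ we use throughout the coordinates
\[
 a=1-\frac1q,\qquad b=\frac1p,\qquad\text{and we put}\qquad
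 \sigma=\frac{da-mb}2 .
\]
The pair $(p,q)$ is \emph{radially admissible} if $b\le(d-\frac12)a$, that is,
\begin{equation}\label{eq:adm}
 \frac1p+\frac{2d-1}{2q}\le d-\frac12 .
\end{equation}
Equality defines the \emph{radial boundary}. Three values of $q$ play a role:
\[
 q_*=\frac{2d+1}{2d-1}\ <\ q_0=\frac d{d-1}\ <\ q_c=\frac{2d-1}{2d-3}.
\]
Finally, define $\alpha=\alpha(p,q)$ by
\[
 \frac1\alpha=\frac1p+\Big(\frac dq-(d-1)\Big)_+=b+(1-da)_+ .
\]

\subsection{Main results}

\begin{theorem}[Localized estimate]\label{thm:main}
Let $1\le p,q,\beta\le\infty$. The estimate
\begin{equation}\label{eq:main}
 \Big\|\sum_j\lambda_j|U(t)P_Nf_j|^2\Big\|_{L^p_t(\R;L^q_x(\R^d))}
 \lesssim C_B(f)^{1-1/\beta}N^{2\sigma}\norm{\lambda}_{\ell^\beta}
\end{equation}
holds for all $N>0$, all $\lambda\in\ell^\beta$ and all Bessel families
$f\subset L^2_\rad(\R^d)$ if and only if $(p,q)$ is radially admissible and
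\begin{equation}\label{eq:range}
 \begin{cases}
 \beta<\alpha,&\text{if }q=q_0,\text{ or if }p=\infty\text{ and }1<q<q_0,\\
 \beta\le\alpha,&\text{otherwise.}
 \end{cases}
\end{equation}
In particular, on the radial boundary \eqref{eq:main} holds exactly when
\begin{equation}\label{eq:bdry}
 \begin{cases}
 \beta\le 2q/(q+1),&1\le q<q_0,\\
 \beta<p,&q=q_0,\\
 \beta\le p,&q_0<q\le q_c.
 \end{cases}
\end{equation}
\end{theorem}

\begin{remark}[Sharpness]
All our counterexamples are orthonormal systems. At $q=q_0$ they have
coefficients in $\{0,1\}$, so the critical estimate fails there even with the
Lorentz norm $\ell^{p,1}$ on the right. This contrasts with the critical point
of the nonradial problem, where that estimate is true \cite{HT}.
\end{remark}

The case $(p,q)=(1,q_c)$ is the conjecture of Guo and Wang
\cite[Section~1]{GW}, which we state separately.

\begin{theorem}[Endpoint]\label{thm:end}
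Let $d\ge2$ and $0<m\ne1$. For every $f\in L^2_\rad(\R^d)$,
\[
 \norm{U(t)P_1f}_{L^2_t(\R;L_x^{(4d-2)/(2d-3)}(\R^d))}\lesssim\norm f_{L^2}.
\]
\end{theorem}

The third result removes the frequency localization.

\begin{theorem}[Global estimate]\label{thm:global}
Let $1\le p,q,\beta\le\infty$ and $(p,q)\ne(1,\infty),(\infty,\infty)$. The
estimate
\begin{equation}\label{eq:global}
 \Big\|\sum_j\lambda_j\big|U(t)|D|^{-\sigma}f_j\big|^2\Big\|_{L^p_tL^q_x}
 \lesssim C_B(f)^{1-1/\beta}\norm{\lambda}_{\ell^\beta}
\end{equation}
holds for all $\lambda\in\ell^\beta$ and all Bessel families
$f\subset L^2_\rad(\R^d)$ if and only if \eqref{eq:adm} and \eqref{eq:range}
hold and, in addition,
\begin{equation}\label{eq:extra}
 \begin{cases}
 \beta<\alpha\ \text{ or }\ \beta\le q,&\text{if }p,q<\infty,\\
 \beta\le q,&\text{if }p=\infty,\\
 \beta<p,&\text{if }q=\infty.
 \end{cases}
\end{equation}
\end{theorem}

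\begin{remark}
On the radial boundary $\alpha\le q$. Hence \eqref{eq:global} holds in the
whole range \eqref{eq:bdry}, although $\sigma<0$ there when $m=2$ and $q>1$.
The negative sign was the obstacle to a global estimate in
\cite[Remark~1.11]{JXZ}.
\end{remark}

\subsection{Earlier radial results}

For a single radial function, Shao \cite{Shao} found the enlarged range on the
diagonal $p=q$. Guo--Wang \cite[Theorem~1.5]{GW} proved that \eqref{eq:adm} is
necessary. They also proved that it is sufficient, except on the part $q>q_*$
of the boundary. Ke \cite{Ke} and Cho--Lee \cite{CL} obtained that part apart
from the point $(1,q_c)$; see also Guo \cite{Guo} for spherical averages. At
$(1,q_c)$ the estimate was known on each dyadic annulus in $x$, with no decay
from one annulus to the next. To our knowledge it has remained open, and it is
excluded in \cite[Theorem~1.15]{JXZ}.

For systems the best earlier result is \cite[Theorem~1.9]{JXZ}. It gives
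\eqref{eq:main} for $m=2$ on the radial boundary when
\[
 \beta\le\frac{2q}{q+1}\quad(1\le q\le q_*),\qquad
 \beta<\frac{2p}{p+1}\quad(q_*<q<q_c).
\]
The range \eqref{eq:bdry} is strictly larger for every $q_*<q<q_c$. For
example, at $d=q=2$ the bound $\beta<8/7$ becomes the sharp $\beta<4/3$. The
necessity of $\beta\le\alpha$ is due to \cite[Proposition~4.5]{JXZ} when $m=2$
and $q<\infty$. We do not consider the Kadomtsev--Petviashvili and
Zakharov--Kuznetsov equations, which are also treated in that paper.

\subsection{Organization of the paper}

Section~\ref{sec:red} reduces the boundary estimates to a weighted inequality
in one dimension. Section~\ref{sec:sch} proves this inequality for $p>1$, by
showing that distant annuli are almost orthogonal in the Schatten norm. That
argument needs a finite Schatten exponent, so Section~\ref{sec:end} treats
$p=1$ differently. There we view the data as a signal in time. A signal that
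saturates the estimate on $|x|\sim R$ has to concentrate on sparse intervals of
length $R^{1/2}$, and a Carleson embedding shows that it cannot do so for many
$R$. Section~\ref{sec:proofs} completes the proofs of the theorems and ends with the
necessary conditions.

\section{Schatten duality and reduction to one dimension}\label{sec:red}

\subsection{Duality}

It suffices to consider finite families and $\lambda_j\ge0$. For a linear map
$E$, the density $\sum\lambda_j|Ef_j|^2$ depends only on the operator
$\Gamma=\sum\lambda_j|f_j\rangle\langle f_j|$. Diagonalizing $\Gamma$, we see
that an estimate for orthonormal systems extends to arbitrary finite families,
with $\norm\Gamma_{\Sch^\beta}$ in place of $\norm\lambda_{\ell^\beta}$.
Interpolation between $\beta=1$ and $\beta=\infty$ gives
$\norm\Gamma_{\Sch^\beta}\le C_B(f)^{1-1/\beta}\norm\lambda_{\ell^\beta}$, as
in the proof of \cite[Lemma~2.1]{JXZ}. So we may assume that $(f_j)$ is
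orthonormal, and by scaling we may take $N=1$ in \eqref{eq:main}.

For an orthonormal system and a real function $W$, we use the easy half of
the duality principle of \cite{FS}:
\begin{equation}\label{eq:dual}
 \iint W^2\sum_j\lambda_j|Ef_j|^2=\sum_j\lambda_j\norm{WEf_j}_2^2
 \le\norm\lambda_{\ell^\beta}\norm{WE}_{\Sch^{2\beta'}}^2 .
\end{equation}

\subsection{The one-dimensional model}

Put $\omega(\rho)=\rho^m$, so that $\omega'\sim1$ and $|\omega''|\sim1$ on
$[1/4,4]$. Fix a real $\eta\in C_c^\infty((1/4,4))$ with $\eta=1$ on $[1/2,2]$,
and define
\[
 Sh(t,x)=\int e^{i(x\rho-t\omega(\rho))}\eta(\rho)h(\rho)\,d\rho,
 \qquad (t,x)\in\R^2,\quad h\in L^2((0,\infty)).
\]
For $\zeta\in C_c^\infty((1/4,4))$ let
$K_\zeta(t,x)=\int e^{i(x\rho-t\omega(\rho))}\zeta(\rho)\,d\rho$. Van der
Corput's lemma and integration by parts give a constant $C_0\ge1$ such that,
for every $M$,
\begin{equation}\label{eq:kernel}
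 |K_\zeta(t,x)|\lesssim(1+|t|+|x|)^{-1/2},\qquad
 |K_\zeta(t,x)|\lesssim_M\jp t^{-M}\quad\text{if }|t|\ge C_0|x|.
\end{equation}
The next statement is the core of the paper.

\begin{proposition}\label{prop:1d}
Let $0<a<1$, $a/2<b\le1$, $b\ne1-a/2$, and $1/\beta=\max\{b,1-a/2\}$. For every
orthonormal system $(h_j)$,
\[
 \Big\|\jp x^{-(b-a/2)}\sum_j\lambda_j|Sh_j|^2\Big\|_{L^p_t(\R;L^q_x(\R))}
 \lesssim\norm\lambda_{\ell^\beta}.
\]
\end{proposition}

We now transfer it to $\R^d$. For radial $f$ put
$h(\rho)=|\mathbb S^{d-1}|^{1/2}\rho^{(d-1)/2}\widehat f(\rho)$. The map
$f\mapsto h$ is unitary onto $L^2((0,\infty))$, and
\begin{equation}\label{eq:hankel}
 U(t)P_1f(x)=c_d\int e^{-it\omega(\rho)}\mathcal B(|x|\rho)\,
 \rho^{(d-1)/2}\chi(\rho)h(\rho)\,d\rho,\qquad
 \mathcal B(r)=\int_{\mathbb S^{d-1}}e^{ir\theta_1}d\theta .
\end{equation}
It is classical \cite[Chapter~VIII]{Stein} that, for $r\ge0$,
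\begin{equation}\label{eq:bessel}
 \mathcal B(r)=\sum_\pm e^{\pm ir}\mathcal B_\pm(r),\qquad
 |\mathcal B_\pm^{(k)}(r)|\lesssim_k\jp r^{-(d-1)/2-k}.
\end{equation}
The functions
$\rho\mapsto\jp r^{(d-1)/2}\mathcal B_\pm(r\rho)\rho^{(d-1)/2}\chi(\rho)$ are
therefore bounded in $C^2$, uniformly in $r$. Expanding them in Fourier series
on $[0,2\pi]$, we write them as $\eta(\rho)\sum_nc_n^\pm(r)e^{in\rho}$ with
$|c_n^\pm(r)|\lesssim\jp n^{-2}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:pointwise}
 |U(t)P_1f(x)|^2\lesssim\jp x^{-(d-1)}\sum_\pm\sum_{n\in\Z}\jp n^{-2}
 \big|S(e^{in\rho}h)(t,\pm|x|)\big|^2 .
\end{equation}
Multiplication by $e^{in\rho}$ preserves orthonormality. So Bessel's inequality
gives, for every radial orthonormal system,
\begin{equation}\label{eq:linfty}
 \sum_j|U(t)P_1f_j(x)|^2\lesssim\jp x^{-(d-1)}.
\end{equation}

\begin{corollary}\label{cor:weight}
Let $a,b,\beta$ be as in Proposition~\ref{prop:1d}, and suppose that
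$\kappa:=(d-\frac12)a-b\ge-(d-1)/q$. For every radial orthonormal system,
\[
 \Big\||x|^\kappa\sum_j\lambda_j|U(t)P_Nf_j|^2\Big\|_{L^p_tL^q_x(\R\times\R^d)}
 \lesssim N^{da-mb-\kappa}\norm\lambda_{\ell^\beta}.
\]
\end{corollary}

\begin{proof}
For $N=1$, use \eqref{eq:pointwise} in polar coordinates. The resulting weight
is $r^{\kappa+(d-1)/q}\jp r^{-(d-1)}\le\jp r^{-(b-a/2)}$, so
Proposition~\ref{prop:1d} applies to each term. Scaling gives general $N$.
\end{proof}

On the radial boundary $\kappa=0$. In particular, the case $b=1$, $q=q_c$ is
Theorem~\ref{thm:end}.

\section{Almost orthogonality of distant annuli}\label{sec:sch}

\subsection{Preliminary Schatten bounds}

Fix $0<a<1$. Let $\Omega_1=(-2,2)$, and let $\Omega_R=\{R\le|x|<2R\}$ for
$R=2,4,8,\dots$. All weights $W$ on $\R^2$ are bounded and compactly supported.
For $0\le b\le1$ put
\[
 \norm W_{(b)}=\norm W_{L_t^{2/(1-b)}L_x^{2/a}}=\norm W_{L_t^{2p'}L_x^{2q'}} .
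\]
If $W$ is supported in a time interval of length $L$, then
\begin{equation}\label{eq:holder}
 \norm W_{(b_0)}\le L^{(b-b_0)/2}\norm W_{(b)},\qquad 0\le b_0\le b.
\end{equation}
The operator $W_1SS^*W_2$ has kernel $W_1(z)K_{\eta^2}(z-z')W_2(z')$.

If operators $B_k$ have mutually orthogonal ranges, and so do their adjoints,
then
\begin{equation}\label{eq:blocks}
 \Big\|\sum_kB_k\Big\|_{\Sch^\gamma}
 =\big\|(\norm{B_k}_{\Sch^\gamma})_k\big\|_{\ell^\gamma}.
\end{equation}
Also, $\|(\norm{\one_JW}_{(b)})_J\|_{\ell^{2\gamma}}\le\norm W_{(b)}$ for
disjoint time intervals $J$, provided that $\gamma\ge p'$. Together with
Cauchy--Schwarz, these two facts give the following rule.

\smallskip\noindent
\emph{Block rule.} Let $\gamma\ge p'$. Let $J$ run over a family of disjoint
time intervals, and let $J'$ be the translate of $J$ by a fixed amount. If
\[
 \norm{\one_JW_1SS^*W_2\one_{J'}}_{\Sch^\gamma}
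 \le A\norm{\one_JW_1}_{(b)}\norm{\one_{J'}W_2}_{(b)}
\]
for each $J$, then the sum of these blocks has $\Sch^\gamma$ norm at most
$A\norm{W_1}_{(b)}\norm{W_2}_{(b)}$.

\begin{lemma}\label{lem:disp}
Let $W_i$ be supported in $E_i\subset\R^2$, and suppose that
$|K_{\eta^2}|\le\mu$ on $E_1-E_2$. Then for $\gamma\ge2q'$,
\[
 \norm{W_1SS^*W_2}_{\Sch^\gamma}\lesssim\mu^a\norm{W_1}_{(0)}\norm{W_2}_{(0)}.
\]
\end{lemma}

\begin{proof}
The $\Sch^2$ norm is at most $\mu\norm{W_1}_{L^2_tL^2_x}\norm{W_2}_{L^2_tL^2_x}$.
Since $S:L^2\to L_t^\infty L^2_x$ is bounded, the operator norm is
$\lesssim\norm{W_1}_{L^2_tL^\infty_x}\norm{W_2}_{L^2_tL^\infty_x}$. Bilinear
complex interpolation gives the claim for $\gamma=2/a=2q'$, and hence for
larger $\gamma$.
\end{proof}

The next lemma uses a dyadic decomposition in $|t-t'|$, as in \cite{KT} and,
for Schatten norms, \cite{BLN}.

\begin{lemma}[One annulus]\label{lem:one}
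Let $a/2<b\le1$ and $\gamma\ge\max\{p',2q'\}$. If $W$ is real and supported in
$\R\times\Omega_R$, then
$\norm{WS}_{\Sch^{2\gamma}}\lesssim R^{b/2-a/4}\norm W_{(b)}$.
\end{lemma}

\begin{proof}
Partition the $(t,t')$-plane into squares $J\times J'$ of two kinds. In the
first kind, $J$ and $J'$ are equal or adjacent dyadic intervals of length $1$.
In the second, they are distinct nonadjacent dyadic intervals of length
$L\ge1$ with adjacent parents. In both cases $J'=J+k|J|$ with $|k|\le3$.

On a square of side $L$, \eqref{eq:kernel} bounds the kernel by
$\mu_L\lesssim L^{-1/2}$, and by $\mu_L\lesssim_ML^{-M}$ when $L\ge4C_0R$.
Lemma~\ref{lem:disp}, \eqref{eq:holder} and the block rule give
\[
 \norm{WS}^2_{\Sch^{2\gamma}}=\norm{WSS^*W}_{\Sch^\gamma}
 \lesssim\sum_{L\ge1\text{ dyadic}}\mu_L^aL^b\norm W_{(b)}^2
 \lesssim R^{b-a/2}\norm W_{(b)}^2.\qedhere
\]
\end{proof}

\begin{lemma}[Two annuli]\label{lem:two}
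Let $a/2<b<1$, $p'\ne2q'$ and $\gamma=\max\{p',2q'\}$. There is $c>0$ with the
following property. If $R_1\le R_2$, if $W_i$ is supported in
$\R\times\Omega_{R_i}$, and if $A_i=R_i^{b/2-a/4}\norm{W_i}_{(b)}$, then
\[
 \norm{W_1SS^*W_2}_{\Sch^\gamma}\lesssim(R_1/R_2)^cA_1A_2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one} and the Schatten H\"older inequality we may assume
$R_2\ge8R_1$. Then $|x-x'|\sim R_2$ for $x\in\Omega_{R_1}$ and
$x'\in\Omega_{R_2}$.

\emph{Step 1. Localization in time.} Split the time axis into intervals $J$ of
length $R_2$, and group the blocks according to $k$, where $J'=J+kR_2$. If
$|k|\ge4C_0+1$, the kernel is $O_M((|k|R_2)^{-M})$. By Lemma~\ref{lem:disp},
\eqref{eq:holder} and the block rule, these $k$ contribute
$O(R_2^{-1}A_1A_2)$ in total. Only boundedly many $k$ remain. By the block
rule, it suffices to prove the lemma when $W_2$ is supported in a time interval
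of length $R_2$.

\emph{Step 2. A bound with a gain.} The kernel is $O(R_2^{-1/2})$. So
Lemma~\ref{lem:disp} and \eqref{eq:holder} give
\begin{equation}\label{eq:gain}
 \norm{W_1SS^*W_2}_{\Sch^\gamma}
 \lesssim R_2^{-a/2}\norm{W_1}_{(0)}R_2^{b/2}\norm{W_2}_{(b)}
 =(R_1/R_2)^{a/4}\,R_1^{-a/4}\norm{W_1}_{(0)}\,A_2 .
\end{equation}

\emph{Step 3. A bound with a larger time exponent.} Choose $\gamma_1,\gamma_2$
such that
\[
 \frac1{\gamma_1}+\frac1{\gamma_2}=\frac2\gamma,\qquad
 p'<\gamma_1<\infty,\qquad\gamma_1,\gamma_2\ge2q'.
\]
If $p'<2q'$, take $\gamma_1=\gamma_2=\gamma$. If $2q'<p'$, take $\gamma_1$
slightly larger than $\gamma=p'$, which is finite.

Put $b_1=1-1/\gamma_1>b$ and $b_2=\min\{b,1-a/2\}>a/2$. Lemma~\ref{lem:one}
with parameters $(b_2,2q')$, followed by \eqref{eq:holder}, gives
\[
 \norm{W_2S}_{\Sch^{2\gamma_2}}\le\norm{W_2S}_{\Sch^{4q'}}
 \lesssim R_2^{b_2/2-a/4}\norm{W_2}_{(b_2)}\le A_2 .
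\]
Apply Lemma~\ref{lem:one} to $|W_1|$ with parameters $(b_1,\gamma_1)$. The
Schatten H\"older inequality then yields
\begin{equation}\label{eq:nogain}
 \norm{W_1SS^*W_2}_{\Sch^\gamma}\lesssim R_1^{b_1/2-a/4}\norm{W_1}_{(b_1)}A_2 .
\end{equation}

\emph{Step 4. Interpolation.} Fix $W_2$, and interpolate the linear map
$W_1\mapsto W_1SS^*W_2$ between \eqref{eq:gain} and \eqref{eq:nogain} with
parameter $\theta=b/b_1<1$. This gives the lemma with $c=(1-\theta)a/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:1d} for $p>1$}

Here $\gamma:=\beta'=\max\{p',2q'\}$ is finite and $p'\ne2q'$. Let $W$ be real,
and put $W_R=W\one_{\Omega_R}(x)$ and $A_R=R^{b/2-a/4}\norm{W_R}_{(b)}$. For
fixed $k\in\Z$, the operators $W_RSS^*W_{2^kR}$ satisfy the hypothesis of
\eqref{eq:blocks}. Hence Lemma~\ref{lem:two} and its adjoint give
\[
 \norm{WSS^*W}_{\Sch^\gamma}
 \lesssim\sum_{k\in\Z}2^{-c|k|}\Big(\sum_R(A_RA_{2^kR})^\gamma\Big)^{1/\gamma}
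 \lesssim\Big(\sum_RA_R^{2\gamma}\Big)^{1/\gamma}
 \lesssim\big\|\jp x^{b/2-a/4}W\big\|_{(b)}^2 .
\]
The last step uses Minkowski's inequality and $\gamma\ge p'$, $\gamma\ge q'$.
The proposition follows from \eqref{eq:dual} and mixed-norm duality. \qed

\section{The endpoint $p=1$}\label{sec:end}

\subsection{A square sum estimate and preliminaries}

When $b=1$ we have $\beta=1$, so Proposition~\ref{prop:1d} concerns one
function. With $r=2q$, the weight exponent is $b-a/2=\frac12+\frac1r$. Since
$\ell^2\subset\ell^r$, it suffices to prove the following.

\begin{theorem}\label{thm:square}
For $2<r<\infty$,
\[
 \sum_{R\ge1\text{ dyadic}}R^{-\frac12-\frac1r}
 \norm{Sh}^2_{L^2_tL^r_x(\R\times\Omega_R)}\lesssim\norm h_2^2 .
\]
\end{theorem}

Lemma~\ref{lem:one} with $b=1$ and $\gamma=\infty$ bounds each term separately:
\begin{equation}\label{eq:single}
 \norm{Sh}_{L^2_tL^r_x(\R\times\Omega_R)}\lesssim R^{\frac14+\frac1{2r}}\norm h_2,
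 \qquad2<r<\infty .
\end{equation}
To sum the terms we represent the data by a function of time. For
$g\in L^2(\R)$ put
$h_g(\rho)=\one_{(1/4,4)}(\rho)\int e^{i\tau\omega(\rho)}g(\tau)\,d\tau$ and
\[
 Tg(t,x):=Sh_g(t,x)=\int K_\eta(t-\tau,x)g(\tau)\,d\tau .
\]
Since $\omega'\sim1$, Plancherel's theorem shows that
$\norm{h_g}_2\lesssim\norm g_2$, and that every $Sh$ equals $Tg$ for some $g$
with $\norm g_2\lesssim\norm h_2$. It also gives
\begin{equation}\label{eq:smoothing}
 \sup_x\norm{Sh(\cdot,x)}_{L^2_t}\lesssim\norm h_2 .
\end{equation}

Let $\mathcal I_R$ and $\mathcal J_R$ be partitions of $\R$ into intervals of
lengths $R$ and $R^{1/2}$, respectively. For $I\in\mathcal I_R$, let $I^*$ be
the concentric interval of length $(8C_0+1)R$. Define
\[
 \norm g_{R;s,v}=\Big(\sum_{J\in\mathcal J_R}
 \big(|J|^{\frac12-\frac1v}\norm g_{L^v(J)}\big)^s\Big)^{1/s},
\]
so that $\norm g_{R;2,2}=\norm g_2$. We aim at \eqref{eq:single} with such a
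norm on the right, for some $v<2<s$.

The first lemma is a refined Strichartz estimate in the spirit of \cite{MVV}.
Its bilinear step is the classical $L^4$ argument of Fefferman \cite{Fef}.

\begin{lemma}\label{lem:L4}
If $I\in\mathcal I_R$ and $g$ is supported in $I^*$, then
$\norm{Tg}_{L^4(I\times\Omega_R)}\lesssim R^{1/8}\norm g_{R;11/5,2}$.
\end{lemma}

\begin{proof}
Write $Q=I\times\Omega_R$, $h=h_g$ and
$\mu=\sup_{J\in\mathcal J_R}\norm g_{L^2(J)}$, and assume $\mu>0$. We first
show that
\begin{equation}\label{eq:refined}
 \norm{Tg}_{L^4(Q)}\lesssim R^{1/8}\norm g_2^{9/10}\mu^{1/10}.
\end{equation}
Put $A=(\norm g_2/\mu)^{2/5}$ and $\delta=AR^{-1/2}$. The interval $I^*$ meets
$O(R^{1/2})$ intervals $J$. So $1\le A\lesssim R^{1/10}$ and
$R^{-1/2}\le\delta\lesssim1$. Take a smooth nonnegative partition of unity
$\zeta_\nu(\rho)=\zeta(\rho/\delta-\nu)$, $\nu\in\Z$, with $\zeta$ supported in
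$(-1,1)$. Let $w_\nu=S(\zeta_\nu h)$, so that $Tg=\sum w_\nu$.

\emph{Step 1. Separated frequencies.} The map
$(\rho,\rho')\mapsto(\rho-\rho',\omega(\rho)-\omega(\rho'))$ is injective on
$(1/4,4)^2$ off the diagonal, because $\omega'$ is strictly monotone. Its
Jacobian is comparable to $|\rho-\rho'|$. By Plancherel's theorem, if $H$ is
supported in $(1/4,4)^2\cap\{|\rho-\rho'|\ge\delta\}$, then
\[
 \Big\|\iint e^{i[x(\rho-\rho')-t(\omega(\rho)-\omega(\rho'))]}
 H(\rho,\rho')\,d\rho\,d\rho'\Big\|_{L^2(\R^2)}^2\lesssim\delta^{-1}\norm H_2^2 .
\]
Consequently
\[
 \Big\|\sum_{|\nu-\nu'|\ge3}w_\nu\overline{w_{\nu'}}\Big\|_2^2
 +\sum_{|\nu-\nu'|\ge3}\norm{w_\nu\overline{w_{\nu'}}}_2^2
 \lesssim\delta^{-1}\norm g_2^4 .
\]
The terms of $|Tg|^2$ with $|\nu-\nu'|\le2$ are bounded by $5\sum|w_\nu|^2$.
Expanding the square of this sum and using the display again, we get
\begin{equation}\label{eq:broad}
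 \norm{Tg}^4_{L^4(Q)}\lesssim\delta^{-1}\norm g_2^4
 +\sum_\nu\norm{w_\nu}_{L^4(Q)}^4 .
\end{equation}

\emph{Step 2. One frequency interval.} We have
$w_\nu(\cdot,x)=K_{\eta\zeta_\nu}(\cdot,x)*g$. Fix $\rho_\nu$ in the support of
$\eta\zeta_\nu$. For $|x|\le2R$, put $D=|t-x/\omega'(\rho_\nu)|$. We claim that
\[
 |K_{\eta\zeta_\nu}(t,x)|\lesssim\delta\Big(1+\frac D{R\delta}\Big)^{-2}.
\]
This is trivial if $D\lesssim R\delta$. If $D\gg R\delta$, then on the support
of $\eta\zeta_\nu$ the phase $\phi=x\rho-t\omega(\rho)$ satisfies
$|\phi'|\sim D$ and $|\phi''|+|\phi'''|\lesssim|t|\lesssim D+R\lesssim D/\delta$.
Two integrations by parts give the bound $\delta(\delta D)^{-2}$, which
suffices because $R\delta^2\ge1$.

Now sum over $J\in\mathcal J_R$, using $\norm g_{L^1(J)}\le R^{1/4}\mu$. This
gives
\[
 \norm{w_\nu}_{L^\infty(Q)}\lesssim\delta\cdot\frac{R\delta}{R^{1/2}}\cdot
 R^{1/4}\mu=A^2R^{-1/4}\mu .
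\]
By \eqref{eq:smoothing}, $\sum_\nu\norm{w_\nu}^2_{L^2(Q)}\lesssim R\norm g_2^2$.
Therefore \eqref{eq:broad} becomes
\[
 \norm{Tg}^4_{L^4(Q)}\lesssim R^{1/2}
 \big(A^{-1}\norm g_2^4+A^4\mu^2\norm g_2^2\big).
\]
By the choice of $A$, this is \eqref{eq:refined}.

\emph{Step 3. Rearrangement.} Order the intervals $J$ so that
$\norm g_{L^2(J)}$ decreases. For $k\ge0$, let $g_k$ be the restriction of $g$
to the intervals whose rank lies in $[2^k,2^{k+1})$. On each of them the $L^2$
norm of $g$ is at most $\mu_k:=2^{-5k/11}\norm g_{R;11/5,2}$, and so
$\norm{g_k}_2\le2^{k/2}\mu_k$. By \eqref{eq:refined},
$\norm{Tg_k}_{L^4(Q)}\lesssim R^{1/8}2^{9k/20}\mu_k$. These bounds are summable
because $9/20<5/11$.
\end{proof}

\begin{lemma}\label{lem:box}
For each $2<r<\infty$ there are exponents $1<v<2<s<\infty$ such that, for all
$R$, all $I\in\mathcal I_R$ and all $g$ supported in $I^*$,
\begin{equation}\label{eq:box}
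 \norm{Tg}_{L^2_tL^r_x(I\times\Omega_R)}
 \lesssim R^{\frac14+\frac1{2r}}\norm g_{R;s,v}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:box} holds at the following values of
$(\frac1r,\frac1s,\frac1v)$.
\begin{itemize}
\item At $(\frac1{r_1},\frac12,\frac12)$ for any $2<r_1<\infty$, by
\eqref{eq:single}.
\item At $(\frac14,\frac5{11},\frac12)$, by Lemma~\ref{lem:L4} and H\"older's
inequality in $t$.
\item At $(0,1,1)$, since \eqref{eq:kernel} gives
$|Tg|\lesssim R^{-1/2}\norm g_1=R^{-1/4}\norm g_{R;1,1}$ on $\R\times\Omega_R$.
\end{itemize}
Apply the Riesz--Thorin theorem for mixed norms to $g\mapsto T(g\one_{I^*})$,
with weights $1-13\varepsilon$, $12\varepsilon$ and $\varepsilon$. The powers
of $R$ and $|J|$ are affine in the reciprocal exponents. We obtain
\eqref{eq:box} with
\[
 \frac1r=\frac{1-13\varepsilon}{r_1}+3\varepsilon,\qquad
 \frac1s=\frac12-\frac\varepsilon{22},\qquad
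 \frac1v=\frac12+\frac\varepsilon2 .
\]
Given $r$, the first equation has a solution $r_1\in(2,\infty)$ when
$\varepsilon>0$ is small.
\end{proof}

The last lemma is a variant of the Carleson embedding theorem.

\begin{lemma}\label{lem:carleson}
If $1\le v<2<s<\infty$, then
$\displaystyle\sum_{R\ge1\text{ dyadic}}\ \sum_{I\in\mathcal I_R}
\norm{g\one_{I^*}}^2_{R;s,v}\lesssim\norm g_2^2$.
\end{lemma}

\begin{proof}
For $E\subset\R$ and $I\in\mathcal I_R$, let $n_I(E)$ be the number of
$J\in\mathcal J_R$ that meet $I^*$ and are contained in $E$. We claim that, for
every open set $E$ of finite measure,
\begin{equation}\label{eq:packing}
 \sum_R\sum_{I\in\mathcal I_R}R^{1/2}n_I(E)^{2/s}\lesssim|E| .
\end{equation}
The number $n_I$ is additive over the components of $E$, and $2/s<1$. So we may
assume that $E$ is an interval, of length $L$ say. Then
$n_I(E)\lesssim\min\{R,L\}R^{-1/2}$. For each $R$, this number is nonzero for
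$O(1+L/R)$ intervals $I$, and it vanishes if $R>L^2$. The left side of
\eqref{eq:packing} is therefore at most a constant times
\[
 \sum_{1\le R\le L}\frac LR\,R^{\frac12+\frac1s}
 +\sum_{1\le R\le L^2}L^{\frac2s}R^{\frac12-\frac1s}\lesssim L,
\]
where both geometric sums use $s>2$.

Let $G=(\mathcal M|g|^v)^{1/v}$, where $\mathcal M$ is the uncentered
Hardy--Littlewood maximal operator. Since $v<2$, we have
$\norm G_2\lesssim\norm g_2$. If the average of $|g|^v$ over $J$ exceeds $z^v$,
then $J$ lies in the open set $E_z=\{G>z\}$. Hence
\[
 \big(|J|^{\frac12-\frac1v}\norm g_{L^v(J)}\big)^2
 \le R^{1/2}\int_0^\infty\one_{\{J\subset E_z\}}\,2z\,dz .
\]
Minkowski's inequality in $\ell^{s/2}$ gives
$\norm{g\one_{I^*}}^2_{R;s,v}\le R^{1/2}\int_0^\infty n_I(E_z)^{2/s}\,2z\,dz$.
By \eqref{eq:packing}, the sum over $R$ and $I$ is
$\lesssim\int_0^\infty|E_z|\,2z\,dz=\norm G_2^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:square}}

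Write $Sh=Tg$ with $\norm g_2\lesssim\norm h_2$. On $I\times\Omega_R$ the
second bound in \eqref{eq:kernel} gives
\[
 |Tg(t,x)|\le|T(g\one_{I^*})(t,x)|+CR^{-2}\big(\jp\cdot^{-2}*|g|\big)(t).
\]
Sum over $I\in\mathcal I_R$ and apply Lemma~\ref{lem:box}. We find
\[
 R^{-\frac12-\frac1r}\norm{Tg}^2_{L^2_tL^r_x(\R\times\Omega_R)}
 \lesssim\sum_{I\in\mathcal I_R}\norm{g\one_{I^*}}^2_{R;s,v}+R^{-2}\norm g_2^2 .
\]
By Lemma~\ref{lem:carleson}, the sum over $R$ is $\lesssim\norm g_2^2$. \qed

\smallskip
This completes the proof of Proposition~\ref{prop:1d}, and hence of
Corollary~\ref{cor:weight} and Theorem~\ref{thm:end}.

\section{The sharp ranges}\label{sec:proofs}

\subsection{Sufficiency in Theorem~\ref{thm:main}}

Fix a finite radial orthonormal system. We interpolate bounds for the linear
map $\lambda\mapsto F_\lambda=\sum\lambda_j|U(t)P_1f_j|^2$. If $q=1$, then
$p=\infty$ and $\alpha=1$, and the estimate follows from conservation of mass.

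\emph{Case $1<q<q_0$.} On the boundary $b=(d-\frac12)a<1-a/2$.
Corollary~\ref{cor:weight} gives the estimate with $1/\beta=1-a/2=1/\alpha$.

Next let $p=\infty$ and $1/\alpha_0=d/q-(d-1)$. Suppose that $\lambda$ is the
indicator of a set of $n$ indices. Then $\int F_\lambda\,dx\le n$, and
\eqref{eq:linfty} gives
\[
 \int F_\lambda^q\,dx\lesssim\int_{|x|\le n}\jp x^{-(d-1)q}dx
 +n^{-(d-1)(q-1)}\cdot n\lesssim n^{q/\alpha_0}.
\]
So the map is bounded from $\ell^{\alpha_0,1}$ to $L^\infty_tL^q_x$. This
covers $p=\infty$ and $\beta<\alpha_0$.

For the intermediate $p$ we use real interpolation between these two bounds,
with $q$ fixed. Since $1/\alpha$ is affine in $1/p$, it gives a bound from
$\ell^\alpha$ to the Lorentz space $L_t^{p,\alpha}(L^q_x)$. This space embeds
in $L^p_tL^q_x$ because $\alpha\le p$.

\emph{Case $q>q_0$.} Now $\alpha=p$. By \eqref{eq:linfty}, the estimate holds
for $p=\beta=\infty$. If $q\le q_c$, then $b>1-a/2$ on the boundary, and
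Corollary~\ref{cor:weight} gives the estimate there with $\beta=p$. If $q>q_c$,
then Theorem~\ref{thm:end} and Bernstein's inequality give it with $p=\beta=1$.
Complex interpolation with $q$ fixed gives $\beta=p$ for all admissible $p$.

\emph{Case $q=q_0$.} Let $\beta<\alpha$. For small $\varepsilon>0$ the two
points $(1\pm\varepsilon)(a,b)$ are admissible. They fall under the previous
cases with the same $\beta$, because $1/\alpha$ is continuous. H\"older's
inequality gives the estimate at their midpoint. \qed

\subsection{Sufficiency in Theorem~\ref{thm:global}}

We use the following form of a standard real interpolation argument; compare
\cite{BHLNS}. Here $N$ runs over the integer powers of $3/2$.

\begin{lemma}\label{lem:sum}
Let $(1/p,1/q)$ be the midpoint of $(1/p_\pm,1/q_\pm)\in[0,1]^2$. Let
$\kappa\in\R$, $\varepsilon\ne0$, and $1\le r\le\min\{p,q\}$ with $r<\infty$.
If $F_N\ge0$ and
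\begin{equation}\label{eq:pm}
 \big\||x|^{\pm\kappa}F_N\big\|_{L_t^{p_\pm}L_x^{q_\pm}}
 \lesssim N^{\pm\varepsilon}c_N,
\end{equation}
then $\|(\sum_NF_N^{1/2})^2\|_{L^p_tL^q_x}\lesssim\norm c_{\ell^r}$. If
$\kappa=0$ and $q_+=q_-$, the condition $r\le q$ can be dropped.
\end{lemma}

\begin{proof}
We may assume $\varepsilon>0$. H\"older's inequality gives
$\norm{F_N}_{L^p_tL^q_x}\lesssim c_N$. Fix an integer $n\ge2r$. Then
\[
 \Big(\sum_NF_N^{1/2}\Big)^{2r}\le\Big(\sum_NF_N^{r/n}\Big)^n
 \le n!\sum_{N_1\le\dots\le N_n}\prod_{i=1}^nF_{N_i}^{r/n}.
\]
Take the $L_t^{p/r}L_x^{q/r}$ norm, and use the triangle and H\"older
inequalities. We apply \eqref{eq:pm} with the sign $+$ to $F_{N_1}$ and with
the sign $-$ to $F_{N_n}$. The weights cancel, and we get the bound
\[
 \sum_{N_1\le\dots\le N_n}(N_1/N_n)^{\varepsilon r/n}\prod_ic_{N_i}^{r/n}
 \lesssim\sum_Nc_N^r
\]
by the arithmetic--geometric mean inequality. For the last assertion, use
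Minkowski's inequality in $x$ and apply the same argument to the scalar
functions $\norm{F_N(t)}_{L^q_x}$.
\end{proof}

Let $\Pi_N$ be the Fourier projection onto $\frac45N\le|\xi|<\frac65N$. Put
\[
 F_N=\sum_j\lambda_j\big|U(t)|D|^{-\sigma}\Pi_Nf_j\big|^2,\qquad
 c_N=\norm{\Pi_N\Gamma\Pi_N}_{\Sch^\beta}.
\]
By Minkowski's inequality, the density in \eqref{eq:global} is at most
$(\sum F_N^{1/2})^2$. The operator $\sum\Pi_N\Gamma\Pi_N$ is an average of
unitary conjugates of $\Gamma$. So \eqref{eq:blocks} gives
$\norm c_{\ell^\beta}\le\norm\Gamma_{\Sch^\beta}$.

We have $|D|^{-\sigma}\Pi_N=N^{-\sigma}P_NB_N\Pi_N$, where the operators
$B_N=(|D|/N)^{-\sigma}\Pi_N$ are uniformly bounded. Suppose that the localized
estimates hold at the two points $(a,b)\pm(a_1,b_1)$, with weights
$|x|^{\pm\kappa}$ and with the same $\beta$. Then \eqref{eq:pm} holds with
\[
 \varepsilon=da_1-mb_1-\kappa .
\]
It remains to choose a small $(a_1,b_1)\ne(0,0)$ for which this applies with
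$\varepsilon\ne0$. The case $q=1$ is again trivial, so let $q>1$.

\begin{enumerate}
\item \emph{On the radial boundary}, use Corollary~\ref{cor:weight} with
$\kappa=(d-\frac12)a_1-b_1$. Then $\varepsilon=a_1/2-(m-1)b_1$. Take $a_1=0$ if
$q\le q_0$, and $b_1=0$ if $q>q_0$. For $q\ne q_0$ the exponent in
Proposition~\ref{prop:1d} equals $\alpha$ at both points. For $q=q_0$ it is
close to $\alpha>\beta$. Apply Lemma~\ref{lem:sum} with $r=\beta$.
\end{enumerate}
Off the boundary we use Theorem~\ref{thm:main}, with $\kappa=0$.
\begin{enumerate}\setcounter{enumi}{1}
\item \emph{If $p<\infty$ and $\beta<\alpha$}, then $1<p<\infty$. Take $a_1=0$,
and use the last assertion of Lemma~\ref{lem:sum} with $r=\beta$.
\item \emph{If $p<\infty$ and $\beta=\alpha\le q<\infty$}, then $q\ne q_0$.
Take $b_1=da_1$ if $q<q_0$, and $b_1=0$ if $q>q_0$. The value of $\alpha$ is
unchanged, and $\varepsilon$ is $d(1-m)a_1$ or $da_1$, respectively. Take
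$r=\beta$.
\item \emph{If $p=\infty$}, then $\beta\le q<\alpha$. Take $b_1=0$ and
$r=\beta$.
\end{enumerate}
These cases cover \eqref{eq:extra}. In each of them $\varepsilon\ne0$, since
$m\ne0,1$. \qed

\subsection{Necessary conditions}

Condition \eqref{eq:adm} is necessary for a single function
\cite[Theorem~1.5]{GW}. Also, \eqref{eq:global} implies \eqref{eq:main},
because $|D|^\sigma P_1$ is bounded on $L^2$. All the remaining conditions come
from one family, the time translates used in \cite[Proposition~4.5]{JXZ}. We
need a pointwise lower bound for its density.

\emph{Step 1. A pointwise lower bound.} Choose $T_0$ so large that
$\Lambda=\{\rho>0:1\le\omega(\rho)\le1+2\pi/T_0\}$ lies in $[1,4/3]$. The
functions
\[
 h_j(\rho)=\Big(\frac{T_0\,\omega'(\rho)}{2\pi}\Big)^{1/2}
 e^{ijT_0\omega(\rho)}\one_\Lambda(\rho),\qquad j\in\Z,
\]
form an orthonormal basis of $L^2(\Lambda)$. Let $f_j$ be the corresponding
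radial functions. Let $u_j$ denote $U(t)P_1f_j$ or $U(t)|D|^{-\sigma}f_j$,
according to the estimate being tested. Then $u_j(t,x)=u_0(t-jT_0,x)$.

By \eqref{eq:hankel} and Parseval's identity,
\[
 \sum_{j\in\Z}|u_j(t,x)|^2\sim\int_\Lambda|\mathcal B(|x|\rho)|^2\,d\rho
 \gtrsim\jp x^{-(d-1)}.
\]
For large $|x|$, the last bound follows from
$\mathcal B(r)=c\,r^{-(d-1)/2}\big(\cos(r-\frac{(d-1)\pi}4)+O(r^{-1})\big)$.
For bounded $|x|$ it follows by continuity, since $\mathcal B$ is analytic and
$\mathcal B(0)\ne0$.

On the other hand, \eqref{eq:bessel} and one integration by parts give
$|u_0(t,x)|\lesssim\jp x^{-(d-1)/2}|t|^{-1}$ for $|t|\ge C_0|x|$. So if $c>0$
is small and $|t|,|x|\le cn$, the terms with $|j|>n$ contribute
$O(n^{-1}\jp x^{-(d-1)})$. Hence, for all large real $n$,
\begin{equation}\label{eq:lower}
 G_n(t,x):=\sum_{|j|\le n}|u_j(t,x)|^2\gtrsim\jp x^{-(d-1)},
 \qquad|t|,|x|\le cn .
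\end{equation}

\emph{Step 2. Condition \eqref{eq:range}.} By \eqref{eq:lower},
\[
 \norm{G_n}_{L^p_tL^q_x}\gtrsim
 \begin{cases}n^{1/\alpha},&q\ne q_0,\\
 n^{1/\alpha}(\log n)^{1/q},&q=q_0.\end{cases}
\]
Estimate \eqref{eq:main} bounds this by $Cn^{1/\beta}$. Thus $\beta\le\alpha$,
and $\beta<\alpha$ if $q=q_0$.

Now let $p=\infty$ and $1<q<q_0$. Take
$\lambda_j=\sum_nn^{-1/\alpha}\one_{\{|j|\le n\}}$, where $n$ runs over $M$
consecutive large dyadic numbers. Then
$\norm\lambda_{\ell^\alpha}\lesssim M^{1/\alpha}$. For $|t|\le c$ and each such
$n$, the density is $\gtrsim n^{-1/\alpha-(d-1)}=n^{-d/q}$ on $|x|\le cn$. Its
$L^q_x$ norm is therefore $\gtrsim M^{1/q}$. Since $q<\alpha$, the estimate
fails for $\beta=\alpha$.

\emph{Step 3. Condition \eqref{eq:extra}.} Let $N$ run over $M$ consecutive
large powers of $2$. The functions $N^{d/2}f_j(Nx)$ are orthonormal jointly in
$j$ and $N$. For fixed $N$, the indices $|j|\le n$ produce the density
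$N^{d/q+m/p}G_n(N^mt,Nx)$ in \eqref{eq:global}.

Suppose that $p<\infty$ and $\beta=\alpha$, so that $q\ne q_0$. At frequency
$N$ take $n=N^m$, and give these indices the coefficient $n^{-1/\alpha}$. Then
$\norm\lambda_{\ell^\alpha}\lesssim M^{1/\alpha}$. By \eqref{eq:lower}, for
$|t|\le c$ the frequency $N$ contributes $\gtrsim L_N^{-d/q}$ on
$|x|\le cL_N$, where
\[
 L_N=N^{-1}\quad\text{if }q>q_0,\qquad L_N=N^{m-1}\quad\text{if }q<q_0 .
\]
In both cases the radii $L_N$ form a nonconstant geometric progression. So the
$L^q_x$ norm of the total density is $\gtrsim M^{1/q}$ if $q<\infty$, and
$\gtrsim M$ if $q=\infty$. This forces $\alpha\le q$ in the first case. In the
second it forces $p=\alpha=1$, which is excluded in Theorem~\ref{thm:global}.

Finally let $p=\infty$. Take one fixed large $n$ for all $N$, with
coefficients $1$. For $t$ near $0$, the frequency $N$ contributes
$\gtrsim N^{d/q}$ on $|x|\le c/N$. Hence $M^{1/q}\lesssim M^{1/\beta}$, that
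is, $\beta\le q$. This completes the proofs of Theorems~\ref{thm:main} and
\ref{thm:global}. \qed

\end{document}
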